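# Exact nonequilibrium steady states of a closed inhomogeneous exclusion process with Langmuir kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of the totally asymmetric simple exclusion process (TASEP) with weak Langmuir kinetics (LK) on a ring of $N$ sites, without a mean-field assumption. The hopping rate may follow any positive piecewise Lipschitz profile, and the ratio $K$ of the attachment and detachment rates is arbitrary. We prove that the limiting current is the largest one compatible with particle balance and the local transport capacity. Currents and integrated densities converge at the rate $N^{-1/2}$ up to logarithms, and this exponent is optimal for the densities. For a ring with a fast and a slow segment we obtain the complete phase diagram in closed form. For $K<1$ it consists of a low density phase, previously thought impossible, and a shock phase whose density jump always exceeds $(1-K)/(1+K)$. The continuous density phase reported earlier does not occur, and the slow segment is never uniform. A sufficiently gradual entrance to the slow segment removes the shock, however slow that segment is.

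## I. Introduction

TASEP with LK is a basic model of directed transport along a track that exchanges particles with its surroundings. Its mean-field (MF) phases on a uniform open chain were found in Ref. [1], and those with a point defect in Ref. [2]. Greulich and Schadschneider [3] proposed a local extremal principle for chains with many microscopic bottlenecks. Ryan, McCarthy and Potomkin [4] solved the MF equations for an open chain with a fast and a slow part.

On a ring there are no boundary reservoirs, so any structure in the density is produced by the inhomogeneity [5]. Banerjee, Chandra and Basu [6] studied a two-segment ring with equal attachment and detachment rates. Daga, Mondal, Chandra, Banerjee and Basu [7] extended this to unequal rates, and their work is our starting point. Using MF arguments and simulations, they concluded that the slow segment is always uniform, while the fast one is in a continuous density phase (CDP) or a shock phase (SP).

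These studies rest on MF or hydrodynamic assumptions. Rigorous hydrodynamic limits are known for inhomogeneous TASEP without LK [8,9], and for uniform asymmetric exclusion with a source [10]. We know of no earlier proof for the steady state when LK and macroscopically varying rates act together.

In this work we give such a proof for every piecewise Lipschitz rate profile, with an explicit error bound (Theorem 1). We then solve the two-segment ring for all parameter values (Theorem 2). The solution confirms Ref. [6] for an extended defect, but changes the phase diagram of Ref. [7] qualitatively. In particular, whenever the LK strength drives a transition, stronger LK *creates* the shock.

Section II defines the model and recalls the earlier predictions. Sections III A and III B state and prove the general result. Sections III C and III D apply it to extended and gradual defects, and Sec. IV concludes.

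## II. The model

Each site $i$ of a ring of $N$ sites has an occupation $\eta_i\in\{0,1\}$. Bond $i$ joins sites $i$ and $i+1$, and hopping attempts occur on it at rate $p_i$. An attempt moves a particle from $i$ to $i+1$ if $\eta_i=1$ and $\eta_{i+1}=0$. Particles detach at rate $\omega=\Omega/N$ and attach to empty sites at rate $K\omega$, with $K,\Omega>0$ fixed. We write

$$
a=\Omega(1+K),\quad \gamma=\frac aN,\quad n_0=\frac K{1+K},\quad \kappa=\frac{1-K}{1+K},\quad f(n)=n(1-n).
$$

The rates follow a 1-periodic *profile* $\lambda(x)$ with $0<\lambda_0\le\lambda\le1$. It is Lipschitz on each of finitely many arcs, separated by *junctions*. At a junction, $\lambda$ is defined as the smaller one-sided limit. We take $p_i=\lambda(x_i)$ for any points with $|x_i-i/N|\le1/N$.

The extended defect of Ref. [7] has $\lambda=1$ on $(0,l)$, called CHI, and $\lambda=p<1$ on $[l,1]$, called CHII. Here $0<l<1$. Particles enter CHII at junction A ($x=l$) and leave it at junction B ($x=0$).

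The process is irreducible and so has a unique steady state. Its mean currents $J_i=p_i\langle\eta_i(1-\eta_{i+1})\rangle$ obey

$$
J_i-J_{i-1}=\gamma\,(n_0-\langle\eta_i\rangle).\tag{1}
$$

The particle number $\mathcal N$ is itself a birth and death chain, with rates $K\omega(N-\mathcal N)$ and $\omega\mathcal N$. Its stationary law is therefore binomial with parameters $N$ and $n_0$, as on the uniform ring [11]. Thus the mean density $n_0$ argued for in Ref. [7] is exact for all $N$ and all rates.

### A. Short review of the earlier predictions

For an extended defect with $K<1$, Ref. [7] makes three claims.

1. The density in CHII equals $n_0$ throughout.
2. CHI cannot be in a low density (LD) phase.
3. CHI has a shock at small $\Omega$. At large $\Omega$ it is in the CDP, where the density rises to a plateau at $n_0$ and then passes continuously through $1/2$.

Theorem 2 shows that all three must be revised. The case $K>1$ follows by exchanging particles and holes, which maps $(K,\Omega)$ to $(1/K,K\Omega)$ and $n(x)$ to $1-n(l-x)$.

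## III. Steady state densities

### A. A maximal current principle

Guided by Eq. (1), we assign to a periodic Lipschitz function $g$ the density $n_g=n_0-g'/a$. We call $g$ *admissible* if

$$
0\le g(x)\le\lambda(x)f(n_g(x))\quad\text{almost everywhere (a.e.)}.\tag{2}
$$

**Theorem 1.** *There is a pointwise largest admissible function $j$, and its density $n=n_j$ satisfies $j=\lambda f(n)$ a.e. There is a constant $b$ such that, for all large $N$ and all $0\le k<i\le N$,*

$$
|J_i-j(i/N)|\le\frac{(\ln N)^b}{\sqrt N},\tag{3}
$$

$$
\Big\langle\Big|\frac1N\sum_{k<m\le i}\eta_m-\int_{k/N}^{i/N}n\,dx\Big|\Big\rangle\le\frac{(\ln N)^b}{\sqrt N}.\tag{4}
$$

For the whole ring, the binomial law makes the left side of Eq. (4) of order $N^{-1/2}$. The exponent there is therefore optimal.

We first construct $j$, following the idea of Perron's method for Hamilton–Jacobi equations [12]. Condition (2) is equivalent to

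$$
0\le4g\le\lambda,\qquad|\kappa+2g'/a|\le\sqrt{1-4g/\lambda}.
$$

The first inequality holds everywhere, by continuity on each arc. Admissible functions have $|g'|\le a$, and the maximum of two of them is admissible. So is a uniform limit, as one sees by integrating the second inequality over intervals. Hence their supremum $j$ is admissible.

The constant $c=\lambda_0f(n_0)$ is admissible. Therefore $j\ge c$ and $c\le n\le1-c$. Put

$$
u=1-2n,\qquad\sigma=\sqrt{1-4j/\lambda},\qquad S=\{x\in\mathbb R:4j(x)=\lambda(x)\}.
$$

Then $j'=a(u-\kappa)/2$ and $|u|\le\sigma$. The set $S$ of saturated points is closed, since $\lambda$ is lower semicontinuous.

**Lemma 1.** *(i) Let $x$ lie in a component $(x_-,x_+)$ of $\mathbb R\setminus S$. Then $u=\sigma$ a.e. on $(x_-,x)$, or $u=-\sigma$ a.e. on $(x,x_+)$. In particular, $j=\lambda f(n)$ a.e.*

*(ii) Let $g$ be admissible, with $g=\lambda f(n_g)$ a.e. Suppose that at every $x$ one of the following holds: $4g(x)=\lambda(x)$; $n_g\le1/2$ just to the left of $x$; or $n_g\ge1/2$ just to the right of $x$. Then $g=j$.*

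*Proof.* (i) Write $u=\alpha\sigma$ with $|\alpha|\le1$. Then $j$ solves

$$
g'=\tfrac a2\big[\alpha(x)\sqrt{1-4g/\lambda}-\kappa\big].
$$

If the claim fails, there are $x_1<x<x_2$ in the component such that $\alpha<1$ on a subset of $(x_1,x)$ and $\alpha>-1$ on a subset of $(x,x_2)$, both of positive measure. On $[x_1,x_2]$ the equation is Lipschitz in $g$ near $j$.

For small $\epsilon>0$, solve it forwards from $j(x_1)$ with $\alpha$ replaced by $\alpha+\epsilon(1-\alpha)$. Also solve it backwards from $j(x_2)$ with $\alpha-\epsilon(1+\alpha)$. Both solutions are at least $j$, and both exceed $j$ at $x$. Their minimum equals $j$ at $x_1$ and $x_2$. Extend it by $j$ and take the maximum of its integer translates. The result is admissible and exceeds $j$ at $x$, a contradiction.

Since $x$ was arbitrary, $|u|=\sigma$ a.e. outside $S$. On $S$ both sides vanish a.e.

(ii) Suppose $j-g$ has a positive maximum at $x$. Then $4g(x)<\lambda(x)$, and $f(n)>f(n_g)$ near $x$. If $n_g\le1/2$ to the left, then $(j-g)'=a(n_g-n)<0$ there. If $n_g\ge1/2$ to the right, then $(j-g)'>0$ there. Both contradict maximality at $x$. ∎

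### B. Derivation from the microscopic dynamics

We express the current through a path cost that does not involve LK, and estimate that cost on time blocks of length $T=\lfloor N^{3/4}\rfloor$. Each block contributes an error of about $N^{1/4}$. LK erases the past after about $N^{1/4}$ blocks, which leaves an error of about $\sqrt N$ particles.

In this subsection lengths are in lattice units, and the ring is unrolled periodically onto $\mathbb Z$. Bond $i$ is at position $i$, and site $i$ covers $(i-1,i)$. Let $J(x)$ interpolate the $J_i$ linearly, and let $\rho(x)=\langle\eta_i\rangle$ on site $i$. Then

$$
J'=\gamma(n_0-\rho),\qquad j'=\gamma(n_0-n).\tag{5}
$$

We write $\tilde O(X)$ for a quantity bounded by $X$ times a fixed power of $\ln N$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability smaller than any power of $1/N$. Our estimates are uniform, so polynomially many such events hold together w.o.p. Rounding endpoints to bonds causes $O(1)$ errors, which we absorb.

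#### 1. Moving observers

Consider a right-continuous path $y(t)$ on the bonds, with unit steps. It *meets* an attempt at time $t$ if the attempt occurs on bond $y(t^-)$. A step at time $t$ is taken after that attempt.

The *flux* $\mathcal F(y)$ is the number of successful attempts met, plus the number of occupied sites crossed leftwards, minus the number crossed rightwards. The *cost* $\mathcal C(y)$ is the number of all attempts met, plus the number of left steps. Clearly $\mathcal F\le\mathcal C$.

Equality is attained by the backward paths of Ref. [13], whose construction is unaffected by LK. Go back in time along the current bond $i$ until a failed attempt is found there. If site $i$ is empty, continue on bond $i-1$. Otherwise site $i+1$ is occupied, and we continue on bond $i+1$.

Read forwards, this path meets only successful attempts. It crosses empty sites rightwards and occupied sites leftwards. Hence $\mathcal F=\mathcal C$ on every time interval.

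From a given bond, the expected number of possible sequences of $m$ such steps in time $t$ is at most $(2t)^m/m!$. Thus, w.o.p.,

$$
\text{a backward path makes at most }6t+\ln^2N\text{ steps in time }t.\tag{6}
$$

#### 2. The uniform lattice

Take independent attempts of unit rate on all bonds of $\mathbb Z$. Let $W(\theta,d)$ be the least cost of going from bond $0$ to bond $d$ in time $\theta$.

Run TASEP without LK, starting with exactly the sites $i\le0$ occupied. Every such path has the same flux, namely the number of particles beyond bond $d$ at time $\theta$. The backward path, preceded by rapid steps from $0$ to its starting bond, has cost equal to this flux. So $W$ equals this particle number, which is a form of the variational coupling of Ref. [8]. We claim that for $\theta\le2T$, w.o.p.,

$$
W(\theta,d)=L(\theta,d)+\tilde O(N^{1/4}),\qquad L(\theta,d)=\max_{0\le r\le1}[\theta f(r)-rd].\tag{7}
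$$

By particle–hole symmetry we may take $d\ge0$. Then $W\ge m$ exactly when the time $G$ of the $k$-th jump of the $m$-th particle, with $k=m+d$, is at most $\theta$. Johansson [14] showed that $G$ is distributed as the largest eigenvalue of $XX^*$, where $X$ is an $m\times k$ standard complex Gaussian matrix. With $\mu=(\sqrt m+\sqrt k)^2$, Theorem 2 of Ledoux and Rider [15] implies

$$
\Pr\big(|G/\mu-1|\ge h/\sqrt{mk}\big)\le b_1e^{-h/(b_1m^{1/3})},\qquad0<h\le\sqrt{mk},
$$

for a universal constant $b_1$.

At fixed $d$ we have $\partial_m\ln\mu=1/\sqrt{mk}$, and $\mu=\max(\theta,d)$ at $m=L$. Take $h=N^{1/4}\ln^2N$. The choice $m=\lceil L+3h\rceil$ gives the upper bound in Eq. (7). The choice $m=\lfloor L-3h\rfloor$ gives the lower bound when $L\ge8h$, and otherwise that bound is trivial.

The least cost increases when the time interval is enlarged. By rounding times to integers, Eq. (7) therefore holds simultaneously for all endpoints in a region of polynomial size.

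The next lemma is a version of the usual curvature argument for transversal fluctuations [16].

**Lemma 2.** *Fix $\Lambda>0$ and a straight space-time segment of duration $\theta\le2T$ and velocity $\beta$, with $|\beta\theta|\le N$. The following hold w.o.p. for paths joining its ends.*

*(i) Every path that reaches a distance $D\le N$ from the segment satisfies, for all $r\in[c,1-c]$,*

$$
\mathcal C(y)\ge\theta[f(r)-\beta r]+\Lambda N^{-1/4}D-\tilde O(N^{1/4}).
$$

*(ii) If $|\beta|\le1-2c$, a cheapest path stays within a deterministic distance $D_0=\tilde O(\sqrt N)$ of the segment.*

*Proof.* Split the path at a point with signed deviation $e$, where $|e|=D$. Let the two parts last $\theta_1$ and $\theta_2$. For any $r_1,r_2\in[0,1]$, Eq. (7) gives

$$
\mathcal C(y)\ge\sum_{q=1,2}\theta_q[f(r_q)-\beta r_q]+(r_2-r_1)e-\tilde O(N^{1/4}).
$$

Put $\delta=\Lambda N^{-1/4}$. One of the values $r'=r\pm\delta$ satisfies $f(r')-\beta r'\ge f(r)-\beta r-\delta^2$. Assign $r$ and $r'$ to the two parts so that $(r_2-r_1)e=\delta D$. Since $\theta\delta^2=O(N^{1/4})$, this proves (i).

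For (ii), take $\Lambda=1$ and $r=(1-\beta)/2$, and compare (i) with Eq. (7). ∎

To apply this to the ring, call a curve $z(t)$ within one arc a *chord* if it lasts at most $T$ and satisfies $\dot z=\beta\lambda(z)$ with $\beta$ constant. Put $\theta=\int\lambda(z)\,dt$, so that its displacement is $\beta\theta$.

Consider the bonds of that arc that are within $D$ of $z(t)$ and at least two sites from a junction. Their rates lie between $(1\pm\epsilon)\lambda(z(t))$, where $\epsilon=b_0(D+1)/N$ and $b_0$ depends only on $\lambda$.

We may delete attempts independently to bring these rates down to $(1-\epsilon)\lambda(z(t))$, which can only lower costs on these bonds. Alternatively, we may add attempts to reach $(1+\epsilon)\lambda(z(t))$, which can only raise them. In either case, give all other bonds of $\mathbb Z$ fresh attempts at the new rate.

A deterministic time change then produces unit rates and turns the chord into a straight segment of duration $(1\mp\epsilon)\theta$. Lemma 2 applies to it. The deletion also works for a curve resting at a junction, using the bonds on both sides, since $\lambda$ takes its smaller limit there.

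#### 3. Lower bound on the current

Run the stationary process for $t\le0$. Let $dQ_i$ count jumps across bond $i$. Then

$$
d\eta_i=dQ_{i-1}-dQ_i+\gamma(n_0-\eta_i)\,dt+dm_i,
$$

where $m_i$ is the LK martingale at site $i$. Define

$$
H_i(t)=\int_{-\infty}^te^{\gamma t'}dQ_i(t'),\qquad M_i(t)=\int_{-\infty}^te^{\gamma t'}dm_i(t').
$$

We have $\gamma\langle H_i(0)\rangle=J_i$ and

$$
e^{\gamma t}(\eta_i-n_0)=H_{i-1}-H_i+M_i.\tag{8}
$$

Let $\tau$ be the smallest power of two exceeding $N\ln^2N$. Let $y$ be the backward path from bond $i$ at time $0$ to time $-\tau$, and set

$$
dR=d\mathcal C+n\,dy-j(y)\,dt,\qquad Z=\int M\,dy.
$$

Here a step across site $k$ at time $t$ contributes $\pm\int_{k-1}^kn\,dx$ to $n\,dy$ and $\pm M_k(t)$ to $Z$, according to its direction. Equations (5) and (8), together with $\mathcal F=\mathcal C$, give

$$
d\big[H_y-e^{\gamma t}j(y)/\gamma\big]=e^{\gamma t}dR+M\,dy.
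$$

Since $H\ge0$ and $e^{-\gamma\tau}/\gamma\le1$ for large $N$,

$$
H_i(0)-j(i)/\gamma\ge\int_{-\tau}^0e^{\gamma t}dR+Z-1.\tag{9}
$$

*The noise term.* We show that $Z=\tilde O(\sqrt N)$ w.o.p. The path is not adapted to the martingales, so we use bounds valid for all paths obeying Eq. (6).

Freedman's inequality [17] states that a martingale with jumps at most $1$ and predictable variance at most $V$ exceeds $h$ in modulus with probability at most $2\exp[-h^2/(2V+2h)]$. LK events occur at rate at most $\gamma$ per site. Hence, w.o.p.,

$$
\sum_{k\in I}[M_k(t_2)-M_k(t_1)]=\tilde O\Big(1+\sqrt{|I|\min\{1,\gamma(t_2-t_1)\}}\Big).\tag{10}
$$

This holds for all integer times in $[-\tau,0]$, for $t_1=-\infty$, and for all intervals with $|I|\le7\tau$. An interval longer than the ring is first cut into $\tilde O(1)$ shorter ones.

Divide $[-\tau,0]$ into blocks of dyadic length $\ell\ge\sqrt N$. Let $Z_\ell$ be $Z$ with $M$ frozen at the start of each block. By Eqs. (6) and (10), $Z_\tau=\tilde O(\sqrt N)$. The difference $Z_{\ell/2}-Z_\ell$ consists of $\tau/\ell$ sums of the form (10), each with $|I|=O(\ell)$ and duration $\ell/2$. Each is $\tilde O(\ell/\sqrt N)$, so the difference is $\tilde O(\sqrt N)$.

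After $O(\ln N)$ halvings we reach $\sqrt N\le\ell<2\sqrt N$. Successive crossings of a site alternate in direction. The contribution of a block to $Z-Z_\ell$ is therefore at most the total variation of the $M_k$ over that block, summed over the $O(\sqrt N)$ sites visited. This is at most $O(1)$ plus the number of LK events in a space-time box of area $O(N)$, which is $\tilde O(1)$ w.o.p. for all such boxes. There are $\tilde O(\sqrt N)$ blocks, and the bound on $Z$ follows.

*The cost term.* Consider a stretch of $y$ between integer times at most $T$ apart. By Eq. (6) it can approach at most one junction. Cut it at the first and last integer times, if any, at which it is within $\ln^3N$ of that junction.

The outer pieces, or the whole stretch if there is no cut, stay in one arc and at least two sites from its ends. For each, let $z$ be the chord with the same endpoints. The middle piece can be made to start and end at the junction by adding $\tilde O(1)$ rapid steps, which changes $R$ by $\tilde O(1)$. For it, let $z$ rest at the junction, with $\beta=0$.

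For each piece let $D=\max|y-z|$. There are only polynomially many choices of $z$ and $\lceil D\rceil$. Deleting attempts and using Lemma 2(i) therefore gives, w.o.p.,

$$
\mathcal C(y)\ge\theta[f(r)-\beta r]+(\Lambda-b_0)N^{-1/4}D-\tilde O(N^{1/4}).
$$

Choose $r$ to maximise $f(r)-\beta r$ on $[c,1-c]$. The integral $\int n\,dy$ depends only on the endpoints, and $|j'|\le\gamma$. Hence

$$
\int[j(y)\,dt-n\,dy]\le\int[j(z)-n(z)\dot z]\,dt+\gamma TD\le\theta[f(r)-\beta r]+aN^{-1/4}D.
$$

The last step uses $j=\lambda f(n)$ a.e. when $\beta\ne0$, and $4j\le\lambda$ when $\beta=0$. With $\Lambda=b_0+a$, each piece has $R\ge-\tilde O(N^{1/4})$.

Summing over $\tilde O(N^{1/4})$ pieces gives $R(t,0]\ge-\tilde O(\sqrt N)$ for all $t\in[-\tau,0]$. A remaining fraction of a time unit loses only $\tilde O(1)$, by Eq. (6). The integral in Eq. (9) is an average of these quantities:

$$
\int_{-\tau}^0e^{\gamma t}dR=e^{-\gamma\tau}R(-\tau,0]+\int_{-\tau}^0\gamma e^{\gamma t}R(t,0]\,dt.
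$$

We conclude that, w.o.p.,

$$
\gamma H_i(0)\ge j(i)-\tilde O(N^{-1/2}).\tag{11}
$$

Since $H_i\ge0$, taking expectations gives the lower bound in Eq. (3).

#### 4. Upper bound on the current

Let $z$ be a chord with $|\beta|\le1-2c$ that stays at least $D_1=D_0+3$ from all junctions. Add attempts and apply Lemma 2(ii) and Eq. (7). W.o.p. there is a path $y$ within $D_0$ of $z$, with the same endpoints, such that

$$
\mathcal F(y)\le\mathcal C(y)\le\theta(1-\beta)^2/4+\tilde O(N^{1/4}).
$$

By particle balance, the fluxes across $y$ and across the deterministic path $\lfloor z\rfloor$ differ by at most the number of LK events within $D_1$ of $z$. This number has mean $O(\gamma TD_1)=\tilde O(N^{1/4})$. The exceptional event contributes negligibly to $\langle\mathcal F(\lfloor z\rfloor)\rangle$, since this flux has second moment $O(T^2)$. Taking expectations,

$$
\int[J(z)-\rho(z)\dot z]\,dt\le\theta(1-\beta)^2/4+\tilde O(N^{1/4}).\tag{12}
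$$

A resting chord of duration $T$ gives $J\le\lambda/4+\tilde O(N^{-1/2})$ away from junctions. This extends to every point, because $J$ and $\lambda$ vary by $O(D_1/N)$ over a distance $D_1$ within an arc. Thus $\phi=J-j$ satisfies

$$
\phi\le\lambda\sigma^2/4+\tilde O(N^{-1/2}).\tag{13}
$$

Let $\phi$ be maximal at $x_0$. If $x_0\in S$, Eq. (13) is the required bound. Otherwise follow the characteristic $\dot\zeta=\lambda(\zeta)u(\zeta)$ backwards in time from $\zeta(0)=x_0$. By Lemma 1(i), we can do so either to the left with $u=\sigma$ throughout, or to the right with $u=-\sigma$ throughout. Stop on reaching $S$ or at time $-N$, whichever comes first.

Within an arc, $u^2=1-4j/\lambda$ has derivative $O(1/N)$. Along $\zeta$ we therefore have $du/dt=\lambda uu'=O(1/N)$. Take a stretch of $\zeta$ of duration at most $T$ that stays $D_1$ away from junctions. Its chord $z$ has $\beta$ equal to the time average of $u$. Hence $|\beta|\le1-2c$, $u-\beta=O(N^{-1/4})$ and $z-\zeta=O(\sqrt N)$.

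Along the chord,

$$
j-n\dot z=\lambda\,[(1-\beta)^2-(u-\beta)^2]/4.
$$

Integrate this, subtract it from Eq. (12), and use $\phi'=-\gamma(\rho-n)$. Replacing $\phi(z)$ by $\phi(\zeta)$ in the time integral costs $O(\gamma T\sqrt N)=O(N^{1/4})$. For a stretch from $t_1$ to $t_2$ we obtain

$$
\phi(\zeta(t_2))-\phi(\zeta(t_1))+\gamma\int_{t_1}^{t_2}\phi(\zeta)\,dt\le\tilde O(N^{-3/4}).
$$

The monotone curve $\zeta$ covers at most one lap, so it makes $O(1)$ passages within $D_1$ of a junction. On each, $\phi$ changes by $\tilde O(N^{-1/2})$. Also $\gamma\int\phi\,dt\le\tilde O(N^{-1/2})$ there, by Eq. (13) and $\lambda\sigma\,dt=|d\zeta|$.

Add these passages and the $O(N^{1/4})$ other stretches. Up to the stopping time,

$$
\phi(x_0)-\phi(\zeta(-t))+\gamma\int_{-t}^0\phi(\zeta)\,dt'\le\varepsilon_N,\qquad\varepsilon_N=\tilde O(N^{-1/2}).\tag{14}
$$

Enlarge $\varepsilon_N$ so that $\phi\le\varepsilon_N$ on $S$, and suppose $\phi(x_0)>2\varepsilon_N$. As long as $\phi(\zeta)$ has stayed positive, Eq. (14) gives $\phi(\zeta)\ge\phi(x_0)-\varepsilon_N>\varepsilon_N$. By continuity this persists, so $\zeta$ never reaches $S$.

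We may then put $t=N$ in Eq. (14). As $x_0$ is a maximum, this gives $a[\phi(x_0)-\varepsilon_N]\le\varepsilon_N$. In every case $\max\phi\le\tilde O(N^{-1/2})$, which completes Eq. (3).

#### 5. The densities

The variable $\gamma H_i(0)-j(i)$ has mean $\tilde O(N^{-1/2})$ by Eq. (3). Its negative part has mean $\tilde O(N^{-1/2})$ by Eq. (11). The same then holds for its absolute value. Equations (5) and (8) give

$$
\sum_{k<m\le i}\eta_m-\int_k^in\,dx=\Big[H_k(0)-\frac{j(k)}\gamma\Big]-\Big[H_i(0)-\frac{j(i)}\gamma\Big]+\sum_{k<m\le i}M_m(0).
$$

The last sum has mean zero and variance at most $N$. This proves Eq. (4), and with it Theorem 1. ∎

### C. Phase diagram and density profiles with an extended defect

We return to the macroscopic coordinate and take $K<1$, so that $0<\kappa<1$. Define

$$
s=\sqrt{1-p},\qquad\psi(v)=\sqrt{1-p+pv^2},\qquad\Phi(v)=-v-\kappa\ln|1-v/\kappa|.
$$

Since $\Phi'(v)=v/(\kappa-v)$, the function $\Phi$ increases from $0$ to $\infty$ on $[0,\kappa)$. It decreases on $v<0$ and on $v>\kappa$. Let $w\in(0,\kappa)$ solve $\Phi(w)=a(1-l)/p$.

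**Theorem 2.** *The ring is in the SP if*

$$
s>\kappa\quad\text{and}\quad al>\Phi(s)-\Phi(\psi(w)),\tag{15}
$$

*and in the LD phase otherwise. The phases have the following profiles.*

*(i) In the LD phase, $n$ is continuous and below $1/2$ inside each segment. It increases and stays below $n_0$ in CHI. It decreases and stays above $n_0$ in CHII.*

*(ii) In the SP, the current at A is $p/4$. In CHII the density falls from $1/2$ towards $n_0$ according to*

$$
\Phi(1-2n(x))=a(x-l)/p.\tag{16}
$$

*CHI contains exactly one shock, at which the density jumps from $(1-\Delta)/2$ to $(1+\Delta)/2$. Its height $\Delta\in(\kappa,s)$ and position $x_w\in(0,l)$ are determined by*

$$
\kappa\ln\frac{\Delta+\kappa}{\Delta-\kappa}-2\Delta=al+\Phi(\psi(w))-\Phi(-s),\qquad x_w=l-\frac{\Phi(-s)-\Phi(-\Delta)}a.\tag{17}
$$

*(iii) The dependence on $\Omega$ is as follows, where $\Omega_c$ is the unique value giving equality in the second condition of (15).*

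| Parameters | Phase |
|---|---|
| $\kappa\ge\sqrt{1-p}$ | LD for all $\Omega$ |
| $l\sqrt{1-p}<\kappa<\sqrt{1-p}$ | LD for $\Omega\le\Omega_c$, SP for $\Omega>\Omega_c$ |
| $\kappa\le l\sqrt{1-p}$ | SP for all $\Omega$ |

*Proof.* We construct a candidate and verify it with Lemma 1(ii). In a segment of constant rate, the relations $j=\lambda(1-u^2)/4$ and $j'=a(u-\kappa)/2$ give the bulk equation of Refs. [1,7]:

$$
\lambda uu'=a(\kappa-u).\tag{18}
$$

Thus $\Phi(u)-ax/\lambda$ is constant, unless $u\equiv\kappa$. Every other positive solution approaches $\kappa$ monotonically without reaching it. Continuity of the current at a junction requires $|u_{\rm I}|=\psi(u_{\rm II})$, where the subscripts label the segments.

Start in CHII at A with $u=v\in[0,\kappa]$. Follow the positive solution to B, apply $\psi$, and follow the positive solution through CHI. Call the final value $U(v)$; it is continuous in $v$. The current is periodic if $U(v)=\psi(v)$.

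Since $\psi(\kappa)>\kappa$, we have $U(\kappa)<\psi(\kappa)$. For $v=0$, CHI is entered with $u=\psi(w)>s$. The solution falls below $s=\psi(0)$ before reaching A exactly when Eq. (15) holds.

If Eq. (15) fails, then $U(0)\ge\psi(0)$, so $U(v)=\psi(v)$ for some $v\in[0,\kappa)$. The resulting density is at most $1/2$ everywhere, and Lemma 1(ii) identifies it with $n$. The current falls along CHII and hence rises along CHI. By Eq. (18), $u$ then decreases and exceeds $\kappa$ in CHI. This proves (i).

If Eq. (15) holds, keep the solution with $v=0$, and call its part in CHI $u_+$. It decreases from $\psi(w)>s$ to $U(0)\in(\kappa,s)$. Let $u_-$ be the negative solution with $u_-(l)=-s$. Moving left from A, $|u_-|$ decreases until it vanishes or B is reached.

At that left endpoint $|u_-|<u_+$, whereas at A the reverse holds. By monotonicity there is exactly one $x_w\in(0,l)$ with $u_+=|u_-|$, and the common value $\Delta$ lies in $(\kappa,s)$. Use $u_+$ before $x_w$ and $u_-$ after it. The resulting current is continuous.

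Points of $(0,x_w]$ and $(l,1]$ have density below $1/2$ on their left. Points of $(x_w,l)$ have density above $1/2$ on their right. At A the current is $p/4$. Lemma 1(ii) therefore applies. Equation (17) follows from

$$
\Phi(\Delta)=\Phi(\psi(w))+ax_w,\qquad\Phi(-s)=\Phi(-\Delta)+a(l-x_w).
$$

For (iii), let $s>\kappa$. Eliminating $a=p\Phi(w)/(1-l)$ turns Eq. (15) into

$$
\frac l{1-l}>\frac1{\Phi(w)}\int_0^w\frac{\kappa-v}{\psi(v)-\kappa}\,\Phi'(v)\,dv.
$$

The right side is a running average of a strictly decreasing function. As $\Omega$ grows from $0$ to $\infty$, $w$ grows from $0$ to $\kappa$, and the average falls strictly from $\kappa/(s-\kappa)$ to $0$. The inequality thus holds for all $\Omega$ if $ls\ge\kappa$, and otherwise exactly above one threshold. ∎

For $s>\kappa$, the critical line in the $l$–$\Omega$ plane has the explicit parametrisation

$$
(1+K)\,\Omega_c=p\Phi(w)+\Phi(s)-\Phi(\psi(w)),\qquad l=\frac{\Phi(s)-\Phi(\psi(w))}{(1+K)\,\Omega_c},\qquad0<w<\kappa.\tag{19}
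$$

As $\Omega$ decreases to $\Omega_c$, we have $U(0)\to s$, so $\Delta\to s$ and $x_w\to l$. The shock thus emerges from A with its full height $\sqrt{1-p}$.

#### Comparison with the earlier predictions

In both phases the density in CHI avoids the whole interval $[n_0,1-n_0]$. There is therefore no CDP. For example, Ref. [7] assigns $K=0.5$, $p=0.2$, $l=1/2$, $\Omega=4.5$ to the CDP. Here $\kappa=1/3<l\sqrt{1-p}$, so the ring has a shock of height greater than $1/3$, at this and every other $\Omega$.

For the same $K$ and $l$, the SP fills the region $p\le5/9$ and the LD phase fills $p\ge8/9$. The line (19) lies between them.

CHII is never uniform. Equation (16) is a Lambert-type profile of the kind known from open chains [1]. It starts as

$$
n\simeq\frac12-\sqrt{\frac{\Omega(1-K)(x-l)}{2p}}
$$

and approaches $n_0$ exponentially over a length $p\kappa/a$. This length is a fixed fraction of the ring. For the example above it is only about 20 of the 2000 sites used in Ref. [7], so the profile is easily mistaken for a boundary layer. The exclusion of the LD phase in that work relied on the uniformity of CHII.

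For $K=1$, take $u=0$ in CHII, $u=\max(s-ax,0)$ on $(0,l/2)$, and $u(x)=-u(l-x)$ on $(l/2,l)$. This profile satisfies Lemma 1(ii). The MF solution of Ref. [6] for an extended defect is therefore exact, including its threshold $\Omega l=\sqrt{1-p}$ for three-phase coexistence. That coexistence is special to $K=1$.

### D. Gradual defects

Let $K<1$ and let $\lambda$ be any profile. By Lemma 1(i), a stretch with $n>1/2$ extends downstream to a saturated point. It cannot cover the ring, since the mean density is $n_0<1/2$. The next result locates such points.

**Theorem 3.** *(i) If $\lambda$ is differentiable at a saturated point $x$, then $\lambda'(x)=-2\Omega(1-K)$.*

*(ii) If $\lambda(x)+2\Omega(1-K)x$ is nondecreasing on $\mathbb R$, then $n\le1/2$ a.e., and $n$ is continuous between junctions.*

*Proof.* Note that $a\kappa=\Omega(1-K)$.

(i) Near $x$ we have $|u|=\sigma\to0$. So $j$ is differentiable at $x$, with $4j'(x)=-2a\kappa$. The nonnegative function $\lambda-4j$ vanishes at $x$, and hence $\lambda'(x)=4j'(x)$.

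(ii) Suppose $u<0$ on an interval ending at a saturated point. On it,

$$
\lambda-4j=(\lambda+2a\kappa x)-2a\int^xu\,dx'+\text{const}
$$

is positive and increasing, so it cannot vanish at the endpoint. This contradiction shows that $n=(1-\sigma)/2$ a.e., which is continuous on each arc. ∎

On a smooth profile, a jam is therefore controlled by a point where the rate is still falling, and never by a minimum of the rate. Moreover, replacing the step at A by a linear ramp of length at least $(1-p)/[2\Omega(1-K)]$, if it fits on the ring, removes the shock however small $p$ is.

## IV. Summary and outlook

We have derived the macroscopic steady state of TASEP with LK on an inhomogeneous ring from the stochastic dynamics. The current is the largest solution of the inequality (2), with finite-size errors of at most $N^{-1/2}$ up to logarithms. For an extended defect with $K<1$, the only phases are LD and SP, separated by the line (19). For $K>1$, a high density phase replaces the LD phase. The CDP and the uniform slow segment occur only at $K=1$.

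The point defect of Refs. [6,7] is not covered. A single slow bond is not described by a macroscopic profile, and its capacity is a separate microscopic quantity [8]. Our constants depend on $\lambda$, $K$ and $\Omega$, and we have not optimised the logarithms. It would be interesting to find the fluctuations of the shock on the critical line, and to treat LK rates that also vary in space.
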